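\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theor}{Theorem}
\newtheorem*{asum}{Assumption}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}

\title[Surface actions with a pseudo-Anosov element]{Free subgroups and invariant measures for surface actions with a pseudo-Anosov element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37C85, 37E30; Secondary: 20E05, 37D20.}
\keywords{Actions on surfaces, Tits alternative, invariant measures, pseudo-Anosov.}

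\begin{document}

\begin{abstract}
Let $G$ be any group of homeomorphisms of a closed orientable surface that contains an Anosov or pseudo-Anosov element. We prove the Ghys--Margulis alternative for $G$: it contains a non-abelian free subgroup or it preserves a probability measure. More precisely, if $G$ has no such subgroup, then either it is conjugate to a group of affine maps of the torus, or it acts through a virtually cyclic group on some nowhere dense compact invariant set.

We also show that the classical Tits alternative holds for $G$ when it preserves a measure of full support, and that it fails without this hypothesis, even for $C^1$-diffeomorphisms of the torus.
\end{abstract}

\maketitle

\section{Introduction and statements}

In 1972, Tits (\cite{Ti}) proved that a finitely generated linear group either is virtually solvable or contains the free group $F_2$ of rank two. This fails for groups acting on the circle, because of Thompson's group (see \cite{BS} and \cite{GS}). In 2000, Margulis (\cite{Ma}) established a substitute conjectured by Ghys: a group of circle homeomorphisms contains $F_2$ or preserves a probability measure. Whether the same holds on surfaces is a question usually attributed to Ghys. We refer to \cite{HM}, \cite{HX} and \cite{MM} for discussions and related results, and to Franks and Handel (\cite{FH}) for the classical alternative in the analytic area-preserving setting.

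\medskip

Actions containing an Anosov or pseudo-Anosov element $h$ were first studied for particular solvable groups. For the Baumslag-Solitar relation $hfh^{-1}=f^n$, Alonso, Guelman and Xavier (\cite{AGX}) excluded faithful actions when the stretch factor of $h$ exceeds $n$, and also on the torus when $f$ preserves area. Guelman and Liousse (\cite{GL}) showed that a faithful action with $f$ of class $C^1$ has a finite orbit among the singularities of $h$. Hurtado and Xue (\cite{HX}) proved that sufficiently smooth actions of the groups $\ZZ\ltimes_B\ZZ^2$ on the torus, with $B$ hyperbolic and acting as an Anosov map, are virtually conjugate to affine actions.

For general groups, the best result we know is the following. It was obtained in \cite{HX} for $C^1$-diffeomorphisms of the torus, and then by Bowden, Hensel and Webb (\cite{BHW}) in this form.

\begin{theor}
Let $G$ be a group of orientation preserving homeomorphisms of a closed surface of positive genus that contains a (pseudo-)Anosov map. Then $G$ contains $F_2$, or a subgroup of index at most two in $G$ preserves a foliation.
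\end{theor}

If the foliation has singularities, they provide a finite orbit. On the torus, however, this theorem gives no invariant measure. The stabilizer of an Anosov foliation is an infinite-dimensional group that acts transitively, and the leaves are not compact, so Margulis' theorem does not apply to them. The purpose of this paper is to analyse the groups that preserve a foliation.

\medskip

We first fix the setting.

\begin{asum}
The surface $S$ is closed, connected and orientable. A pseudo-Anosov homeomorphism $h$ preserves two transverse measured foliations $\FF^u$ and $\FF^s$, and stretches their leaves by $\lambda>1$ and $\lambda^{-1}$. Their finite set of singularities is denoted by $\Sigma$. We allow one-pronged singularities, so $S$ may be the sphere. We also allow $\Sigma=\emptyset$, in which case $h$ is conjugate to a hyperbolic automorphism of $\TT^2$. By \cite{Fr}, this includes all Anosov diffeomorphisms of $\TT^2$.
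\end{asum}

\noindent{\bf Definitions.} The transverse measures give Euclidean charts on $S\setminus\Sigma$, in which $\FF^u$ is horizontal and $\FF^s$ is vertical. Leaves are taken in $S\setminus\Sigma$. A {\it rectangle} is a closed Euclidean rectangle embedded in $S\setminus\Sigma$, with horizontal and vertical sides.

\medskip

\noindent{\bf Properties} (see \cite{FLP} and \cite{FM}).
\begin{itemize}
\item[(P1)] No leaf is closed. For every non-empty open set $U$ there is $L$ such that every leaf segment of length $L$ meets $U$.
\item[(P2)] Each foliation has a unique invariant transverse measure, up to a scalar.
\end{itemize}

\medskip

\noindent{\bf Notations on the torus.} We write $\TT^2=\RR^2/\Lambda$, in coordinates where the hyperbolic automorphism under consideration is
$$A(x,y)=(\lambda x,\lambda^{-1}y),\qquad \lambda>1 .$$
The square of any hyperbolic automorphism has this form.
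\begin{itemize}
\item For $t\in\RR$ we write $p+t$ for $p+(t,0)$. Each horizontal leaf is ordered from left to right.
\item The translation by $v\in\TT^2$ is $\tau_v$, and $\tau_t=\tau_{(t,0)}$.
\item $\HH$ is the group of homeomorphisms of the form $g(p)=p+\varphi_g(p)$, with $\varphi_g:\TT^2\to\RR$ continuous. They are increasing on each leaf. With the distance $\|\varphi_g-\varphi_{g'}\|_\infty$, $\HH$ is a topological group.
\end{itemize}
We have
\begin{equation}\label{rules}
\varphi_{gg'}=\varphi_{g'}+\varphi_g\circ g',\qquad
\varphi_{A^{-1}gA}=\lambda^{-1}\varphi_g\circ A,\qquad
\varphi_{\tau_v^{-1}g\tau_v}=\varphi_g\circ\tau_v .
\end{equation}

\medskip

The core of the paper is an analogue of Margulis' theorem for actions along the leaves.

\begin{theo}\label{Th1}
Let $N$ be a subgroup of $\HH$ normalized by $A$. Then $N$ has a global fixed point, or $N$ consists of translations, or $N$ contains $F_2$.
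\end{theo}

It leads to our main result.

\begin{theo}\label{Th2}
Let $G$ be a subgroup of $\Homeo(S)$ that contains a pseudo-Anosov homeomorphism and does not contain $F_2$. Then one of the following holds:
\begin{enumerate}
\item $S$ is the torus and $G$ is topologically conjugate to a virtually metabelian group of affine maps;
\item there is a non-empty, compact, nowhere dense, $G$-invariant set on which $G$ acts through a virtually cyclic group.
\end{enumerate}
If $\Sigma\neq\emptyset$, then $\Sigma$ is $G$-invariant.
\end{theo}

\begin{coro}\label{cor1}
Any group of homeomorphisms of $S$ with an Anosov or pseudo-Anosov element contains $F_2$ or preserves a probability measure.
\end{coro}

\begin{coro}\label{cor2}
If such a group acts minimally, then it contains $F_2$ or it is conjugate to a virtually metabelian group of affine maps of the torus.
\end{coro}

No regularity or finite generation is assumed. For singular foliations in positive genus, Theorem \ref{Th2} follows from \cite{BHW}; the substantial new case is the Anosov one. There a finite orbit need not exist: consider the group generated by $A$ and a non-trivial translation along the leaves, an example that \cite{AGX} attributes to Mess.

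\medskip

For conservative actions we obtain the classical Tits alternative. This extends the conservative result of \cite{AGX} from $BS(1,n)$ and the torus to all groups and all surfaces.

\begin{theo}\label{Th3}
Let $G$ be a subgroup of $\Homeo(S)$ that contains a pseudo-Anosov homeomorphism and preserves a probability measure of full support. Then $G$ contains $F_2$, or $G$ is virtually abelian, or $G$ is conjugate to a virtually metabelian group of affine maps of the torus.
\end{theo}

Without the measure the classical alternative is false, so case (2) of Theorem \ref{Th2} cannot be replaced by virtual solvability.

\begin{theo}\label{Th4}
Let $h$ be a pseudo-Anosov homeomorphism of $S$ and let $K\neq S$ be a non-empty compact $h$-invariant set. There is a $C^1$-diffeomorphism $f$, arbitrarily $C^1$-close to the identity and supported in a rectangle disjoint from $K$, such that $\langle f,h\rangle$ does not contain $F_2$ and is not virtually solvable.

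In particular, the Tits alternative fails for two-generator groups of $C^1$-diffeomorphisms of $\TT^2$ that contain a linear Anosov map.
\end{theo}

We do not know whether Theorem \ref{Th4} holds in class $C^2$, nor whether Corollary \ref{cor1} holds when $h$ is only isotopic to a pseudo-Anosov map.

\section{Proof of Theorem \ref{Th1}.}

In this section $N\subset\HH$ is normalized by $A$ and has no global fixed point. We denote by $M$ its closure in $\HH$, which is also normalized by $A$.

We first show that $M$ contains the translations along the leaves. If $M$ contains any other element, we use these translations to build an element that moves every point to the right, except near prescribed vertical segments. Such an element yields a ping-pong pair, by conditions that are open and so pass from $M$ to $N$.

\subsection{Recovering the translations.}

\begin{lemm}\label{positive}
There exists $a\in N$ such that $\varphi_a>0$ everywhere.
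\end{lemm}

\begin{proof}
Suppose not. Let $\mathcal R$ be the set of pairs $(p,q)\in\TT^2\times\TT^2$ such that no $g\in N$ satisfies both $\varphi_g(p)>0$ and $\varphi_g(q)>0$.

\smallskip

\emph{First, we prove that $\mathcal R$ is not empty.} Fix $z\in\TT^2$. For a closed disc $B$ centered at $z$, set
$$P_B=\{g\in N:\varphi_g>0\text{ on }B\}\cup\{\Id\},\qquad
C_B=\{p:\varphi_g(p)\leq0\text{ for all }g\in P_B\}.$$
Since the maps are increasing on leaves, $P_B$ is a semigroup. Choose $L$ such that every horizontal segment of length $L$ meets $B$. Then $g(p)\geq p-L$ for all $g\in P_B$ and all $p$.

Assume that $C_B$ is empty. Then every $P_B$-orbit is unbounded to the right in its leaf, since its supremum would otherwise belong to $C_B$. By compactness there are $g_1,\dots,g_k\in P_B$ with $\max_i\varphi_{g_i}>2L$ everywhere. Given $p$, choose $i$ with $\varphi_{g_i}(p-L)>2L$. We get successively
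$$g_{i-1}\cdots g_1(p)\geq p-L,\qquad g_i\cdots g_1(p)>p+L,\qquad g_k\cdots g_1(p)>p .$$
So $g_k\cdots g_1$ moves every point to the right, contrary to our assumption.

Thus the compact sets $C_B$ are non-empty. They decrease as $B$ shrinks to $z$, so they have a common point $z^*$, and $(z,z^*)\in\mathcal R$.

\smallskip

\emph{Now we derive a contradiction.} The set $\mathcal R$ is closed. It is invariant under the diagonal action of $N$, because $\varphi_g(n(p))$ and $\varphi_{n^{-1}gn}(p)$ have the same sign. It misses the diagonal, because $N$ has no fixed point. Hence there is $\delta>0$ such that $\dist(p-q,0)\geq\delta$ for all $(p,q)\in\mathcal R$.

By compactness there are a finite set $E\subset N$ and $c>0$ with $\max_{g\in E}\varphi_g\geq c$ everywhere. Conjugating $E$ by a power of $A$ and rescaling $c$, we may assume that $\|\varphi_g\|_\infty<\delta/2$ for $g\in E$.

Given $(p,q)\in\mathcal R$, choose $g\in E$ with $\varphi_g(p)\geq c$. Then $\varphi_g(q)\leq0$, so the pair $(g(p),g(q))\in\mathcal R$ satisfies
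$$g(p)-g(q)=(p-q)+t\qquad\text{with }c\leq t<\delta .$$
Iterating, we obtain pairs of $\mathcal R$ whose differences run along a horizontal half-leaf, with steps in $[c,\delta)$. This half-leaf is dense, so one of the differences is at distance less than $\delta$ from $0$. This is a contradiction.
\end{proof}

The next proof begins with the existence of a translation number for $a$. For maps of the line with almost periodic displacement this is due to Kwapisz (\cite{Kw}); we need uniformity over all leaves.

\begin{lemm}\label{translations}
The group $M$ contains $\tau_t$ for every $t\in\RR$, and it is normalized by $\tau_v$ for every $v\in\TT^2$.
\end{lemm}

\begin{proof}
Let $a$ be given by Lemma \ref{positive}. For $L>0$, let $\nu(p,L)$ be the first integer $j$ with $a^j(p)\geq p+L$. By monotonicity,
$$\nu(p,L)+\nu(p+L,L')-1\leq\nu(p,L+L')\leq\nu(p,L)+\nu(p+L,L').$$
Let $\chi(t)=\min\{1,\max\{0,t/\min\varphi_a\}\}$. The function $\theta_L=\sum_{j\geq0}\chi(L-\varphi_{a^j})$ is continuous, and $\nu(\cdot,L)-1\leq\theta_L\leq\nu(\cdot,L)$. Therefore
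$$\Big|\nu(p,kL)-\sum_{i=0}^{k-1}\theta_L(p+iL)\Big|\leq k .$$

For all but countably many $L$, the translation $\tau_L$ is uniquely ergodic, so the Birkhoff averages of $\theta_L$ converge uniformly to a constant. As $\nu$ is monotone in its second variable, $\limsup_{t\to\infty}\sup_p\nu(p,t)/t$ and $\liminf_{t\to\infty}\inf_p\nu(p,t)/t$ differ by at most $2/L$. Since $L$ can be arbitrarily large, $\nu(p,t)/t$ converges uniformly to a constant $\kappa$, and $\kappa\geq1/\max\varphi_a>0$. From $\nu(p,\varphi_{a^n}(p))=n$ we deduce that $\varphi_{a^n}/n\to1/\kappa$ uniformly.

Let $t>0$ and $n_k=\lfloor\kappa t\lambda^k\rfloor$. By \eqref{rules}, $A^{-k}a^{n_k}A^k$ converges to $\tau_t$, which proves the first assertion. The second follows because $M$ is closed, $\tau_v^{-1}g\tau_v$ depends continuously on $v$, and the horizontal leaf of $0$ is dense.
\end{proof}

\subsection{Elements with a prescribed barrier.}

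From now on we suppose that $N$ contains an element that is not a translation. We will often use the following facts. A closed subsemigroup of $\TT^2$ is a subgroup. A proper closed $A$-invariant subgroup of $\TT^2$ is finite, since $A$ has no rational eigendirection.

\begin{lemm}\label{small}
There is a finite $A$-invariant subgroup $H\subset\TT^2$ such that, for every $r>0$, some $b\in M$ satisfies $\varphi_b(0)<0$ and $\varphi_b>0$ outside $H+(-r,r)^2$.
\end{lemm}

\begin{proof}
Let $P=\{g\in M:\varphi_g\geq0\}$, and let $Z(g)$ be the zero set of $\varphi_g$. Then $P$ is a semigroup and $Z(gg')=Z(g)\cap Z(g')$ for $g,g'\in P$. Define
$$H=\bigcap\{Z(g):g\in P,\ 0\in Z(g)\}.$$
This set is closed and $A$-invariant. If $g\in P$, $z\in Z(g)$ and $v\in H$, then $z+v\in Z(g)$, as one sees by considering $\tau_z^{-1}g\tau_z$. Thus $H+H\subset H$, and $H$ is a subgroup.

If $g\in M$ is not a translation, then $\tau_{-\min\varphi_g}\,g$ belongs to $P$ and its zero set is non-empty and proper. Conjugating by a translation, we can put $0$ in this zero set. So $H\neq\TT^2$, and $H$ is finite.

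By compactness, some finite product $g\in P$ satisfies $0\in Z(g)\subset H+(-r,r)^2$. Take $b=\tau_{-\epsilon}g$ with $\epsilon>0$ small.
\end{proof}

We have no control on the set of leaves along which $b$ meets an obstacle near $H$. The next proposition turns this set into intervals, by intersecting suitable translates of it.

\begin{prop}\label{barrier}
There are a subgroup $H'\subset H$ and $r>0$ such that, for every small enough $\ell>0$ and every $\epsilon>0$, some $c\in M$ satisfies:
\begin{enumerate}
\item $\varphi_c<0$ on $H'+\{r\}\times[0,\ell]$;
\item $\varphi_c>0$ outside $H'+(-r,3r)\times(-\epsilon,\ell+\epsilon)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $r$ such that the squares $u+[-10r,10r]^2$, $u\in H$, are embedded and pairwise disjoint. Let $b$ be given by Lemma \ref{small}. Consider the abelian group $\Gamma=H\times\RR$. When $|y|\leq10r$, we identify $(u,y)\in\Gamma$ with the point $u+(0,y)$ of $\TT^2$. We write $I_s=\{0\}\times[0,s]\subset\Gamma$, and we define
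$$J=\{\gamma\in H\times[-r,r]:\ \varphi_b\leq0\text{ at some point of }[\gamma-r,\gamma+r]\}.$$
This is a compact subset of $H\times(-r,r)$ with non-empty interior.

\smallskip

\emph{First, we intersect translates of $J$.} Let $s>0$ be the largest length of a component of $J$. The set $Y=\{\gamma:\gamma+I_s\subset J\}$ is finite and non-empty. Only finitely many components are longer than $s/2$, so for small $\ell$,
$$\{\gamma:\gamma+I_{s-\ell}\subset J\}=Y+I_\ell .$$
The set $H'=\{\gamma:\gamma+Y\subset Y\}$ is a finite subgroup of $\Gamma$, hence a subgroup of $H$. Put $E=Y+I_{s-\ell}\subset J$. For small $\ell$ we have
\begin{equation}\label{erosion}
\bigcap_{\eta\in E}(J-\eta)=\bigcap_{\eta\in Y}(Y+I_\ell-\eta)=H'+I_\ell .
\end{equation}
To check the last equality, suppose that $\gamma+\eta\in Y+(0,t_\eta)$ with $t_\eta\in[0,\ell]$, for each $\eta\in Y$. The differences $(0,t_\eta-t_{\eta'})$ lie in the finite set $(Y-Y)-(Y-Y)$, so they vanish when $\ell$ is small. Then $\gamma-(0,t_\eta)\in H'$. The reverse inclusion is clear.

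By compactness, there is a finite set $E_0\subset E$ such that $\bigcap_{\eta\in E_0}(J-\eta)$ is contained in $U=H'\times(-\epsilon,\ell+\epsilon)$.

\smallskip

\emph{Now we realize this intersection in $M$.} For $\eta\in E_0$ let $b_\eta=\tau_\eta^{-1}b\tau_\eta\in M$. Then $\varphi_{b_\eta}>0$ outside $H+(-r,r)\times(-2r,2r)$. Moreover, for $\gamma\in H\times[-2r,2r]$:
\begin{itemize}
\item if $\gamma\in J-\eta$, then $\varphi_{b_\eta}\leq0$ at some point of $(\gamma-r,\gamma+r)$;
\item if $\gamma\notin J-\eta$, then $\varphi_{b_\eta}>0$ on $[\gamma-3r,\gamma+3r]$.
\end{itemize}
For a large integer $n$, set $c_\eta=b_\eta^n\,\tau_{-2r}$. Let $c\in M$ be the product of the $c_\eta$, $\eta\in E_0$, in any order. Let $V=H+(-r,3r)\times(-2r,2r)$. We check three cases.

(a) Let $q\notin V$. On the segment $[q-2r,q]$, each $\varphi_{b_\eta}$ is bounded below by a positive constant independent of $q$. So for large $n$ we have $c_\eta(q)>q$ for all such $q$ and all $\eta$. By monotonicity, $c(q)>q$.

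(b) Let $\gamma$ belong to the compact set $(H\times[-2r,2r])\setminus U$. For some $\eta\in E_0$, the function $\varphi_{b_\eta}$ is positive on $[\gamma-3r,\gamma+3r]$, and by compactness we can choose $\eta$ so that it has a positive lower bound independent of $\gamma$. So for large $n$ we have $c_\eta(\gamma-r)>\gamma+3r$. The points $\gamma-r$ and $\gamma+3r$ are not in $V$, so by (a) the other factors move them to the right. Hence $c(\gamma-r)>\gamma+3r$, and $\varphi_c>0$ on $[\gamma-r,\gamma+3r]$.

(c) Let $\gamma\in H'+I_\ell$ and $\eta\in E_0$. By \eqref{erosion}, there is $q\in(\gamma-r,\gamma+r)$ with $b_\eta(q)\leq q$. Then $c_\eta(\gamma+r)=b_\eta^n(\gamma-r)\leq q<\gamma+r$. This holds for every $\eta$, so $c(\gamma+r)<\gamma+r$.

Cases (a) and (b) give item (2), and case (c) gives item (1).
\end{proof}

\subsection{End of the proof of Theorem \ref{Th1}.}

Let $\Lambda'\supset\Lambda$ be the preimage of $H'$ in $\RR^2$. This lattice has no non-zero horizontal or vertical vector. It has a basis $v=(v_1,v_2)$, $w=(w_1,w_2)$ with
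$$v_1,v_2,w_1>0>w_2 .$$
Indeed, start from a basis with positive first coordinates and apply the subtractive Euclidean algorithm to these coordinates. If the second coordinates always had the same sign, we would get infinitely many lattice vectors in a bounded set.

Consider the staircase
$$\Theta=\ZZ v+\big(\{0\}\times[0,v_2]\ \cup\ [0,v_1]\times\{v_2\}\big).$$
Every line of direction $w$ meets $\Theta$ exactly once. So the relation $p\in\Theta+\sigma(p)w$ defines a continuous function $\sigma:\RR^2\to\RR$, with
$$\sigma(p+v)=\sigma(p),\qquad \sigma(p+tw)=\sigma(p)+t .$$
On each horizontal line, $\sigma$ has connected fibres and goes from $-\infty$ to $+\infty$, so it is non-decreasing. The set $W=\{\dist(\sigma,\ZZ)<1/8\}$ descends to an open subset of $\TT^2$, which is disjoint from $W'=W+w/2$.

Take a large $k$ such that $A^k$ fixes $H$ pointwise. Apply Proposition \ref{barrier} with $\ell=\lambda^{-k}v_2$ and $\epsilon=\lambda^{-2k}$, and replace $c$ by $A^{-k}cA^k$. Now $\varphi_c$ is negative on the compact set
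$$D=H'+\{\lambda^{-k}r\}\times[0,v_2],$$
and positive outside a neighborhood of $H'+\{0\}\times[0,v_2]$ that shrinks as $k$ grows. The function $\sigma$ is uniformly continuous, and it equals $j$ on $jw+\ZZ v+\{0\}\times[0,v_2]$, a set that meets every horizontal line. So for large $k$, every horizontal line meets the lift of $D$ inside each strip $\{|\sigma-j|<1/8\}$, $j\in\ZZ$, and
\begin{equation}\label{open}
\varphi_c>0\ \text{ on }\TT^2\setminus W,\qquad\varphi_c<0\ \text{ on }D .
\end{equation}

\emph{We claim that any $g\in\HH$ satisfying \eqref{open} has $g^n(\TT^2\setminus W)\subset W$ for all large $|n|$.}

Lift $g$ to $\RR^2$ and let $\sigma(p)\in[1/8,7/8]$. On the horizontal line of $p$ there are points $q_0<p<q_1$ with $|\sigma(q_j)-j|<1/8$ and $g(q_j)<q_j$. The sequence $(g^n(p))_{n\in\ZZ}$ is increasing. Its forward half stays to the left of $q_1$, and its backward half stays to the right of $q_0$. Horizontal segments that avoid $W$ have bounded length, and $\varphi_g$ has a positive minimum outside $W$. So there is $n_0$, independent of $p$, such that for $n\geq n_0$,
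$$7/8<\sigma(g^n(p))<9/8,\qquad -1/8<\sigma(g^{-n}(p))<1/8 .$$
This proves the claim.

Conditions \eqref{open} are open in $\HH$, so some $g\in N$ satisfies them. The element $\tau_{w/2}\,c\,\tau_{w/2}^{-1}$ of $M$ satisfies the same conditions for $W'$ and $D+w/2$, hence so does some $g'\in N$. For large $n$ and all $j\neq0$ we get
$$g^{jn}(W')\subset W,\qquad g'^{\,jn}(W)\subset W' .$$
By the ping-pong lemma, $g^n$ and $g'^{\,n}$ generate $F_2$. \qed

\section{Proof of Theorem \ref{Th2}.}

\subsection{Invariant foliations.}

We need a variant of the theorem of \cite{HX} and \cite{BHW} that also covers the sphere. We follow the ping-pong scheme of \cite{HX}, with crossings of rectangles in place of transversality. A path {\it crosses} a rectangle if some subpath lies in the rectangle and joins its two vertical sides.

\begin{lemm}\label{cross}
Let $R$ and $Q$ be rectangles. For large $n$, the intersection $h^n(R)\cap Q$ contains a rectangle with the full height of $h^n(R)$ and the full width of $Q$. In particular, $h^n$ sends every path crossing $R$ to a path crossing $Q$.
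\end{lemm}

\begin{proof}
The rectangle $h^n(R)$ is long and thin. By (P1), its bottom side contains a full horizontal segment of $Q$ in the middle third of $Q$. The vertical segments of $h^n(R)$ issuing from this segment are short, so they stay in $Q$. Their union is the required rectangle.
\end{proof}

If two singular foliations agree outside a finite set, then they have the same singularities, since the prongs at a point are the half-leaves converging to it. We regard such foliations as equal.

\begin{prop}\label{foliations}
Let $g\in\Homeo(S)$. If $\FF^u,\FF^s,g(\FF^u),g(\FF^s)$ are pairwise distinct, then $h^n$ and $gh^ng^{-1}$ generate $F_2$ for large $n$.
\end{prop}

\begin{proof}
Each of the four letters $t\in\{h^{\pm1},gh^{\pm1}g^{-1}\}$ is pseudo-Anosov and has its own rectangles, which we call $t$-rectangles. Their horizontal foliation is the unstable foliation $\FF_t$ of $t$, and their vertical foliation is $\FF_{t^{-1}}$.

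Let $t\neq s^{-1}$, so that $\FF_s\neq\FF_{t^{-1}}$. Then some leaf segment of $\FF_s$ lies in the interior of a $t$-rectangle and has its ends on different vertical segments of that rectangle. Thicken it to a thin $s$-rectangle $Q_{s,t}$. There is then a $t$-rectangle $R_{s,t}$ such that every path crossing $Q_{s,t}$ crosses $R_{s,t}$.

Let $\alpha_t$ be a horizontal side of $R_{t,t}$. For each $t$, choose a $t$-rectangle $Q_t$ disjoint from the four arcs $\alpha_s$. By Lemma \ref{cross}, for large $n$ the map $t^n$ sends every path crossing some $R_{s,t}$ to a path that crosses $Q_t$ and all the $Q_{t,t'}$.

By induction, a reduced word $t_k^n\cdots t_1^n$ sends $\alpha_{t_1}$ to a path crossing $Q_{t_k}$. So this word is not the identity.
\end{proof}

Let $G$ be as in Theorem \ref{Th2}. By Proposition \ref{foliations},
\begin{equation}\label{pair}
\text{every $g\in G$ sends one of $\FF^u,\FF^s$ to one of $\FF^u,\FF^s$.}
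\end{equation}
In particular $G$ preserves $\Sigma$. This proves Theorem \ref{Th2} when $\Sigma\neq\emptyset$.

\subsection{The Anosov case.}\label{torus}

After a conjugation, we may assume that $S=\TT^2$ and $A=h^2\in G$. Let $G_0$ be the normal subgroup of elements homotopic to the identity. The quotient $G/G_0\subset GL_2(\ZZ)$ does not contain $F_2$, since free subgroups lift. As $GL_2(\ZZ)$ is virtually free, $G/G_0$ is virtually cyclic, and $G_0\langle A\rangle$ has finite index in $G$.

Lifts of elements of $G_0$ are at bounded distance from the identity, so they cannot send one of the two linear foliations to the other. By \eqref{pair}, each element of $G_0$ preserves $\FF^u$ or $\FF^s$. A group is not the union of two proper subgroups. So, replacing $h$ by $h^{-1}$ if necessary, we may assume that $G_0$ preserves the horizontal foliation.

Let $\tilde G_0$ be the group of all lifts of elements of $G_0$. The vertical displacement of such a lift is continuous, $\Lambda$-periodic and constant on horizontal lines, hence constant. This defines a homomorphism $\vartheta:\tilde G_0\to\RR$. Its kernel projects isomorphically onto $N=G_0\cap\HH$, which is normalized by $G_0$ and by $A$. By Theorem \ref{Th1}, there are two cases.

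\medskip

\noindent{\bf Case 1: $N$ is a non-trivial group of translations.} Let $g\in G_0$ and $\tau_t\in N$. Then $g\tau_tg^{-1}=\tau_{t'}$ for some $t'$. Taking powers and using that the lifts of $g$ have bounded displacement, we get $t'=t$. The group $N$ contains $\tau_t$ for arbitrarily small $t\neq0$, so it is dense among all translations of $\TT^2$. Hence $g$ is a translation.

\medskip

\noindent{\bf Case 2: the fixed set $K$ of $N$ is not empty.} This includes the case where $N$ is trivial. The set $K$ is invariant under $G_0$ and $A$. The next lemma may be compared with the study of joint rotation sets in \cite{HX}.

\begin{lemm}\label{onK}
Every element of $G_0$ coincides on $K$ with a translation.
\end{lemm}

\begin{proof}
The kernel of $\vartheta$ acts trivially on the lift of $K$. So for $t$ in the image of $\vartheta$ we get a well-defined map of this lift,
$$g_t(p)=p+(\psi_t(p),t),\qquad\psi_t:K\to\RR\text{ continuous}.$$
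We have $g_{s+t}=g_sg_t$ and $Ag_tA^{-1}=g_{t/\lambda}$.

Fix $t\neq0$. The number $\lambda$ is a quadratic unit, with Galois conjugate $\bar\lambda=\lambda^{-1}$. We regard $\ZZ[\lambda]$ as a lattice in $\RR^2$ through $\alpha\mapsto(\alpha,\bar\alpha)$, and we set $m(\alpha)=\max_K\psi_{\alpha t}$. This function is subadditive, and $m(\lambda^{-1}\alpha)=\lambda\,m(\alpha)$.

A subadditive function on a lattice is Lipschitz. Consequently $m_\infty(\alpha)=\lim m(n\alpha)/n$ extends to a continuous, positively homogeneous function on $\RR^2$, and $m(\alpha)=m_\infty(\alpha)+o(\|\alpha\|)$ as $\|\alpha\|\to\infty$. Therefore
\begin{equation}\label{homog}
m(\alpha)=\lim_{k\to\infty}\lambda^{-k}m(\lambda^{-k}\alpha)=\lim_{k\to\infty}m_\infty(\lambda^{-2k}\alpha,\bar\alpha)=m_\infty(0,\bar\alpha).
\end{equation}
In particular, $m$ is additive on the semigroup $P=\{\alpha:\bar\alpha\geq0\}$.

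Let $E_\alpha\subset K$ be the compact set where $\psi_{\alpha t}$ is maximal. For $\alpha,\alpha'\in P$, additivity shows that $p\in E_{\alpha+\alpha'}$ if and only if $p\in E_\alpha$ and $g_{\alpha t}(p)\in E_{\alpha'}$. By symmetry, $E_{\alpha+\alpha'}\subset E_\alpha\cap E_{\alpha'}$. So $E=\bigcap_{\alpha\in P}E_\alpha$ is non-empty, and $g_t(E)\subset E$. Also $A(E)=E$, because $A(E_\alpha)=E_{\lambda^{-1}\alpha}$.

On $E$, the map $g_t$ is the translation by $v=(m(1),t)$. Thus $v$ belongs to $\Stab(E)=\{u\in\TT^2:E+u=E\}$, which is a closed $A$-invariant subgroup.

If $\Stab(E)=\TT^2$, then $E=\TT^2$ and we are done. Otherwise $\Stab(E)$ is finite, so $nv\in\Lambda$ for some $n\geq1$. The deck translation by $nv$ belongs to $\tilde G_0$, so it equals $g_{nt}$ on the lift of $K$. Hence $m(n)+m(-n)=0$, and $m(1)+m(-1)=0$ by \eqref{homog}. As $m(-1)=-\min_K\psi_t$, the function $\psi_t$ is constant.
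\end{proof}

Suppose that $K\neq\TT^2$. Then $K$ is nowhere dense, since $A$ is topologically transitive, and $\Stab(K)$ is finite. By Lemma \ref{onK}, $G_0$ acts on $K$ through a finite group. The union $K'$ of the sets $g(K)$, $g\in G$, is a finite union, and the normal subgroup $G_0$ acts on it through a finite group. As $G/G_0$ is virtually cyclic, $G$ acts on $K'$ through a virtually cyclic group. This is alternative (2).

\medskip

\noindent{\bf End of the proof of Theorem \ref{Th2}.} In Case 1, and in Case 2 with $K=\TT^2$, the group $G_0$ consists of translations. So $G_0\langle A\rangle$ is metabelian, and it remains to see that every $g\in G$ is affine.

Some subgroup $\langle A^j\rangle$, $j\geq1$, is normal in $G/G_0$. So $gA^jg^{-1}$ is $A^{\pm j}$ followed by a translation. Write a lift of $g$ as the sum of an affine map and a periodic map $\psi$ of zero mean. Then $\psi\circ A^j=A^{\pm j}\psi$. Since $\psi$ is bounded and $A$ is hyperbolic, $\psi=0$. This is alternative (1). \qed

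\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}.}

Affine maps of the torus preserve Haar measure, and a virtually cyclic group acting on a compact metric space preserves a probability measure. This gives Corollary \ref{cor1}. Alternative (2) is impossible for a minimal action, which gives Corollary \ref{cor2}. \qed

\section{Proof of Theorem \ref{Th3}.}

Let $\mu$ be the invariant measure. When $\FF^u$ is oriented, we still write $p+t$ for the motion along its leaves.

\begin{lemm}\label{cons}
Suppose that $\FF^u$ is oriented and that $h$ preserves its orientation. Let $N$ be a group of homeomorphisms of the form $g(p)=p+\varphi_g(p)$, where $\varphi_g$ is continuous on $S$ and vanishes on $\Sigma$. Assume that $h$ normalizes $N$, that $h$ and $N$ preserve $\mu$, and that $N$ has a global fixed point $z$. Then $N$ is trivial.
\end{lemm}

\begin{proof}
\emph{First, no $\varphi_g$ changes sign.} Otherwise, take any $p$ with $\varphi_g(p)>0$. By (P1), its forward half-leaf either ends at a singularity or meets $\{\varphi_g<0\}$. In both cases the forward orbit of $p$ converges to a fixed point. So the non-empty open set $\{\varphi_g>0\}$ contains no recurrent point, contrary to Poincar\'e recurrence.

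The map $I(g)=\int\varphi_g\,d\mu$ is a homomorphism, and $I(hgh^{-1})=\lambda I(g)$. By the previous paragraph, $I(g)>0$ implies $\varphi_g\geq0$.

Suppose that $N$ is not trivial. Take $g\neq\Id$ with $\varphi_g\geq0$, and let $d=\max\varphi_g>0$. Put $g_k=h^kgh^{-k}$ and $n_k=\lfloor\lambda^k\rfloor+1$. Then $I(g^{n_k}g_k^{-1})>0$, so $\varphi_{g^{n_k}}\geq\varphi_{g_k}$ and
$$\max\varphi_{g^{n_k}}\geq\lambda^kd .$$
The sequence $\max\varphi_{g^n}$ is subadditive and at most $nd$. It follows that it equals $nd$ for every $n$. So there are arbitrarily long orbit segments $p,g(p),\dots,g^n(p)$ on which $\varphi_g=d$.

By (P1), the leaf segment $[p,g^n(p)]$ then contains a point $q$ as close to $z$ as we like. One of the points $g^j(p)$, $0\leq j\leq n$, lies in $[q,g(q)]$. This segment is short and close to $z$, so $\varphi_g<d$ on it. This is a contradiction.
\end{proof}

Assume that $G$ does not contain $F_2$. If $\Sigma=\emptyset$, Lemma \ref{cons} shows that $N$ is trivial in Case 2 of Subsection \ref{torus}. Then $K=\TT^2$. So alternative (1) of Theorem \ref{Th2} holds in both cases.

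Suppose now that $\Sigma\neq\emptyset$. We show that $G$ is virtually abelian. By \eqref{pair}, $G$ is covered by at most four cosets of the stabilizers of $\FF^u$ and $\FF^s$. By Neumann's lemma (\cite{Ne}), one of these stabilizers has finite index. We may thus assume that $G$ preserves $\FF^u$.

If $\FF^u$ is not orientable, we pass to its orientation cover. The group of all lifts of elements of $G$ preserves the lift of $\mu$, and it suffices to show that this group is virtually abelian. So we may assume that $\FF^u$ is oriented and that $G$ preserves a non-empty finite set $\Sigma'$ containing the singularities. Passing to a subgroup of finite index and to a power of $h$, we also assume that $G$ preserves the orientations of $S$ and $\FF^u$, and fixes each point of $\Sigma'$ and each prong at these points. Here a regular point has two prongs.

By (P2), each $g\in G$ multiplies the transverse measure of $\FF^u$ by a constant. This defines a homomorphism $G\to\RR_{>0}$. Let $N$ be its kernel, and let $g\in N$.

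Near a point of $\Sigma'$, the map $g$ preserves each sector between consecutive prongs, and the transverse distance to the boundary of the sector. So it moves points along their local leaves. Every leaf passes near $\Sigma'$, so $g$ preserves every leaf. Thus $g(p)=p+\varphi_g(p)$, and $\varphi_g$ tends to $0$ at $\Sigma'$.

At any other point $p$, the map $g$ and the holonomy along the segment from $p$ to $g(p)$ induce orientation preserving isometries of the local leaf spaces. They agree at $p$, so they coincide. Hence $\varphi_g$ is continuous at $p$.

By Lemma \ref{cons}, $N$ is trivial, and so $G$ is abelian. \qed

\section{Proof of Theorem \ref{Th4}.}

The diffeomorphism $f$ will preserve the unstable leaves and will be affine on them outside a very thin Cantor set. Brin and Squier (\cite{BS}) proved that groups of piecewise affine homeomorphisms of an interval do not contain $F_2$. We adapt their commutator argument. The additional difficulty is that we need one relation valid on all leaves at once, in the presence of infinitely many break points.

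\subsection{A uniform relation.}

Let $C\subset[0,1]$ be the Cantor set obtained by keeping, in each interval of generation $j$, two end intervals of length $\ell_{j+1}$, where $\ell_0=1$ and $\ell_{j+1}=\ell_j/(j+4)$.

If $I$ is an interval with $\ell_{j+1}<|I|\leq\ell_j$, then it meets at most one interval of generation $j$. Therefore
\begin{equation}\label{sparse}
C\cap I\ \text{ is covered by four intervals of length }\ell_{j+2}<|I|/(j+5).
\end{equation}

\begin{prop}\label{law}
For every integer $D\geq1$ there is a non-trivial word $w\in F_2$ with the following property. Let $a,b$ be increasing $D$-bi-Lipschitz homeomorphisms of $\RR$, equal to the identity outside $[0,D]$. Suppose that they are affine on every interval disjoint from a set $B$, which is a union of at most $D$ images of $C$ under $D$-bi-Lipschitz homeomorphisms of $\RR$. Then $w(a,b)=\Id$.
\end{prop}

\noindent{\bf Notations.} Let $F_2=\langle a,b\rangle$ act by order automorphisms on a totally ordered set. We denote by $\supp(w)$ the set of points moved by $w$. The map $\beta=\max\{a,a^{-1},b,b^{-1}\}$ is an order automorphism, with inverse $\min\{a,a^{-1},b,b^{-1}\}$. We set
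$$W_m(x)=[\beta^{-m}(x),\beta^m(x)].$$
This is the smallest interval that contains the images of $x$ under all words of length at most $m$. Note that $y\in W_m(x)$ if and only if $x\in W_m(y)$.

A {\it window} is a set of the form $W_1(x)$. For $m\geq1$, the set $W_m(x)$ is a union of at most $2m-1$ windows. The {\it orbital} of $x$ is $\bigcup_mW_m(x)$. Orbitals are invariant and form a partition.

\begin{lemm}\label{windows}
For every non-trivial $w\in F_2$ and every $k$, there are a non-trivial $w'\in F_2$ and an integer $m$ with the following property. For any action of $F_2$ by increasing homeomorphisms of $\RR$ and any $x\in\RR$, if $\supp(w)\cap W_m(x)$ is covered by $k$ windows, then $w'(x)=x$.
\end{lemm}

\begin{proof}
Enumerate the non-trivial elements of $F_2$ as $u_1,u_2,\dots$. Finitely many non-trivial normal subgroups of $F_2$ have non-trivial intersection. So we can choose $v_n\neq1$ in the normal closure of each of $u_1,\dots,u_n$. Writing $v_n$ as a product of conjugates of $u_i^{\pm1}$, we find $m_n\geq n$ such that, in any action, $v_n(x)\neq x$ implies that each $u_i$, $i\leq n$, moves a point of $W_{m_n}(x)$.

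Suppose that the lemma fails. Then for each $n$ there are an action and a point $x_n$ such that $v_n(x_n)\neq x_n$ and $\supp(w)\cap W_{2m_n}(x_n)$ is covered by $k$ windows. Take the ultraproduct of these actions along a non-principal ultrafilter. It is an action by order automorphisms on a totally ordered set.

Let $\Omega$ be the union of the orbitals of the points $(z_n)$ with $z_n\in W_{m_n}(x_n)$. By the choice of $m_n$, the action on $\Omega$ is faithful. Since $m_n\to\infty$, every point of $\Omega$ is represented by a sequence of points of $W_{2m_n}(x_n)$. So the support of $w$ in $\Omega$ is covered by $k$ windows.

Among the non-trivial words whose support in $\Omega$ is covered by finitely many windows, choose $u$ whose support meets the fewest orbitals. Let $O$ be one of these orbitals. The set $\supp(u)\cap O$ lies in some $W_m(y)\subset O$. Choose $g\in F_2$ sending $\beta^{-m}(y)$ to $\beta^{m+1}(y)$. Then $u$ and $gug^{-1}$ have disjoint non-empty supports in $O$.

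In a free group, two conjugate elements that commute are equal. Hence the commutator $[u,gug^{-1}]$ is not trivial. Its support in $\Omega$ is covered by finitely many windows. It acts trivially on $O$ and on every orbital where $u$ acts trivially. This contradicts the choice of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
Fix a non-trivial word $w_0$ in the second derived subgroup of $F_2$, and let $q$ be its length. The affine group of $\RR$ is metabelian, so $w_0(x)=x$ whenever $W_q(x)$ is disjoint from $B$. Thus
\begin{equation}\label{w0}
\supp(w_0)\subset\bigcup_{y\in B}W_q(y).
\end{equation}
Apply Lemma \ref{windows} to $w_0$ and $k=4D(2q+1)$. We get a word $w_1$ and an integer $m$. Put $m'=m+q$ and $\rho(x)=\beta(x)-x$.

\smallskip

\emph{First, $w_1$ fixes the points where $\rho$ is small.} If $\rho(x)=0$, then $x$ is a global fixed point, so assume $\rho(x)>0$. The map $\beta$ is $D$-bi-Lipschitz. For $y\in[x,\beta(x)]$ this gives
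$$\rho(y)=\big(\beta(y)-\beta(x)\big)+\big(\beta(x)-y\big)\geq\rho(x)/D .$$
Consequently
$$|W_{m'}(x)|\leq2m'D^{m'}\rho(x),\qquad \rho\geq D^{-m'-1}\rho(x)\ \text{ on }W_{m'}(x).$$

By \eqref{sparse}, there is $\rho_0>0$, depending only on $D$, such that if $\rho(x)\leq\rho_0$, then $B\cap W_{m'}(x)$ is covered by $4D$ closed subintervals of $W_{m'}(x)$ of length at most $D^{-m'-1}\rho(x)$. Each of them lies in the window of its left end $y_j$. By \eqref{w0}, the set $\supp(w_0)\cap W_m(x)$ is contained in $\bigcup_jW_{q+1}(y_j)$, so it is covered by $k$ windows. Hence $w_1(x)=x$.

\smallskip

\emph{Now we treat the remaining points.} The support of $w_1$ lies in the compact set $\{\rho\geq\rho_0\}\subset[0,D]$. The window of a point $y$ of this set contains $[y,y+\rho_0]$. So the set is covered by $\lceil D/\rho_0\rceil$ windows. A second application of Lemma \ref{windows} gives a non-trivial word $w$, depending only on $D$, that fixes every point.
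\end{proof}

\subsection{The construction.}

Choose a rectangle $R=[0,X]\times[0,Y]$ disjoint from $K$. Let $\eta$ be a smooth function on $\RR$ that is positive on $(0,Y)$ and zero elsewhere. Let $\psi$ be a $C^1$-function on $\RR$ that is positive on $(0,X)$ and zero elsewhere, and whose derivative is locally constant outside four affine copies of $C$.

To obtain $\psi$, define $\psi'$ on the four quarters of $[0,X]$ by copies of the Cantor function of $C$, going successively from $0$ to $1$, from $1$ to $0$, from $0$ to $-1$, and from $-1$ to $0$.

Set
$$f(x,y)=(x+\eta(y)\psi(x),y)\ \text{ on }R,\qquad f=\Id\ \text{ outside }R .$$
Multiplying $\eta$ by a small constant, we make $f$ a $C^1$-diffeomorphism as close to the identity as required. Let $G=\langle f,h\rangle$, and let $N$ be the subgroup generated by the maps $f_k=h^kfh^{-k}$, $k\in\ZZ$. Then $N$ is normal and $G/N$ is cyclic.

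\medskip

\emph{First, we prove that $G$ does not contain $F_2$.} The commutator subgroup of $F_2$ contains $F_2$, so it suffices to show that any two elements $a,b\in N$ satisfy a non-trivial relation.

These elements are words in finitely many $f_k$. The complement $U$ of the corresponding rectangles $h^k(R)$ is open and contains $K\cup\Sigma$. By (P1), there is $L$ such that every point outside $U$ lies in an unstable segment of length at most $L$ with both ends in $U$.

Such a segment is preserved by each of these $f_k$, and it passes through $h^k(R)$ a bounded number of times. Identify it isometrically with a subinterval of $[0,L]$ and extend the maps by the identity. Then each $f_k$ is uniformly bi-Lipschitz, and it is locally affine outside a bounded number of affine copies of $C$, whose sizes depend only on $k$.

The hypotheses of Proposition \ref{law} pass to compositions and inverses, with a larger constant. So $a$ and $b$ satisfy them on every such segment, with the same $D$. Hence $w(a,b)=\Id$ on $S$.

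\medskip

\emph{Now we prove that $G$ is not virtually solvable.} Otherwise $G$ has a solvable normal subgroup of finite index. Its intersection with $N$ is not trivial, as it contains a power of $f$. The last non-trivial derived subgroup of this intersection is an abelian normal subgroup $\mathcal A$ of $G$, contained in $N$.

Take $g\neq\Id$ in $\mathcal A$. We call {\it component} of $g$ a maximal interval of an unstable leaf on which $g$ has no fixed point. As above, the components of $g$ have length at most some constant $L$. Let $Q$ be a rectangle, of width $\delta$, on which $g$ has no fixed point.

Apply Lemma \ref{cross} to $h^{-1}$. For large $k$, the rectangle $h^{-k}(Q)$ runs vertically through $[X/3,2X/3]\times[0,Y]$. So for every $y\in(0,Y)$, the element $g'=h^{-k}gh^k$ of $\mathcal A$ has a component $I_y$ that meets $[X/3,2X/3]\times\{y\}$, with length between $\lambda^{-k}\delta$ and $\lambda^{-k}L$. Fix $k$ so large that the closure of $I_y$ lies in $(0,X)\times\{y\}$.

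Choose $y$ so small that $\eta(y)\max\psi<\lambda^{-k}\delta$. Then $f$ moves both ends of $I_y$ to the right, by less than the length of $I_y$. So the left end of $f(I_y)$ lies in $I_y$, and the right end of $I_y$ lies in $f(I_y)$.

The element $g''=fg'f^{-1}$ has $f(I_y)$ as a component. It commutes with $g'$, so it permutes the components of $g'$. It fixes the left end of $f(I_y)$, so it preserves $I_y$, and therefore it fixes the right end of $I_y$. But this point lies in $f(I_y)$, where $g''$ has no fixed point. This contradiction ends the proof of Theorem \ref{Th4}. \qed

\begin{thebibliography}{BHW}

\bibitem[AGX]{AGX} J. Alonso, N. Guelman and J. Xavier, \emph{Actions of solvable Baumslag-Solitar groups on surfaces with (pseudo)-Anosov elements}, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1310.2465.

\bibitem[BHW]{BHW} J. Bowden, S. Hensel and R. Webb, \emph{Towards the boundary of the fine curve graph}, arXiv:2402.18948.

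\bibitem[BS]{BS} M. Brin and C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985), 485--498.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fr]{Fr} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[FH]{FH} J. Franks and M. Handel, \emph{Some virtually abelian subgroups of the group of analytic symplectic diffeomorphisms of $S^2$}, arXiv:1204.3961.

\bibitem[GS]{GS} \'E. Ghys and V. Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. 62 (1987), 185--239.

\bibitem[GL]{GL} N. Guelman and I. Liousse, \emph{Any Baumslag-Solitar action on surfaces with a pseudo-Anosov element has a finite orbit}, arXiv:1703.09037.

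\bibitem[HM]{HM} S. Hurtado and E. Militon, \emph{Distortion and Tits alternative in smooth mapping class groups}, arXiv:1506.02877.

\bibitem[HX]{HX} S. Hurtado and J. Xue, \emph{Global rigidity of some abelian-by-cyclic group actions on $\TT^2$}, arXiv:1909.10112.

\bibitem[Kw]{Kw} J. Kwapisz, \emph{Poincar\'e rotation number for maps of the real line with almost periodic displacement}, Nonlinearity 13 (2000), 1841--1854.

\bibitem[MM]{MM} D. Malicet and E. Militon, \emph{Random actions of homeomorphisms of Cantor sets embedded in a line and Tits alternative}, arXiv:2304.08070.

\bibitem[Ma]{Ma} G. Margulis, \emph{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000), 669--674.

\bibitem[Ne]{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

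\end{thebibliography}

\end{document}
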